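\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A Kohler-Jobin inequality for the Robin-Laplacian]{On the Kohler-Jobin inequality for Laplace operators with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among bounded Lipschitz sets in $\R^N$, $N\geq 2$, with a prescribed Robin torsional rigidity, the ball is the only minimiser of the lowest eigenvalue of the Robin-Laplacian. This extends the inequality of Kohler-Jobin to every positive value of the boundary parameter. As a consequence we obtain the sharp lower bound, at fixed volume, on the product of the eigenvalue and a power of the torsional rigidity. In dimensions two, three and four the method also gives sharp reverse H\"older inequalities for the ground state.
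\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$, $N\geq 2$, be a bounded open set with Lipschitz boundary and let $\sigma>0$ be a constant. The Robin-Laplacian on $\Omega$ is associated with the quadratic form
$$
\Q[u]=\int_\Omega|\nabla u|^2\,dx+\sigma\int_{\partial\Omega}u^2\,d\nu,\qquad u\in H^1(\Omega),
$$
where $\nu$ is the $(N-1)$-dimensional Hausdorff measure. We will compare its lowest eigenvalue with its torsional rigidity. These are given by
\begin{equation}\label{def}
\lambda_1(\sigma,\Omega)=\min_{u\neq 0}\frac{\Q[u]}{\|u\|^2_{L^2(\Omega)}},\qquad
T(\sigma,\Omega)=\max_{u}\Big(2\int_\Omega u\,dx-\Q[u]\Big).
\end{equation}

For Dirichlet boundary conditions, P\'olya and Szeg\H{o} \cite{ps} conjectured that the ball has the smallest first eigenvalue among all domains with a given torsional rigidity. This was proved by Kohler-Jobin \cite{kj1,kj2}, see also \cite{br}. For Robin conditions it is known that, at fixed volume, the ball minimises $\lambda_1$ \cite{bo,da,bd} and maximises $T$ \cite{bg,ant}. Bounds on the products $\lambda_1T^q$ were studied in \cite{bcs}. To the best of our knowledge, the Robin counterpart of Kohler-Jobin's theorem has remained open for every $\sigma\in(0,\infty)$ and in every dimension $N\geq2$.

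\smallskip

Our main result settles this problem. In Theorem \ref{thm-kj} we show that if $B$ is a ball, then
\begin{equation}\label{main-intro}
\lambda_1(\sigma,\Omega)=\lambda_1(\sigma,B)\quad\Longrightarrow\quad T(\sigma,\Omega)\geq T(\sigma,B),
\end{equation}
with equality only when $\Omega$ is a translate of $B$. There is no restriction on $\sigma$, on $N$ or on the topology of $\Omega$. It follows that at fixed volume the ball minimises $\lambda_1T^q$ precisely when $q\leq 1/(N+1)$, see Corollary \ref{cor-product}. For $N\leq 4$ we also prove that the ground state of $\Omega$ is less concentrated than that of $B$, see Theorem \ref{thm-chiti}.

Our approach is related to an observation of Kova\v{r}\'{\i}k \cite{ko}. If the ground state of a Robin problem with a variable coefficient is constant on the boundary, then the coefficient enters its energy only through the total mass. Such a coefficient maximises the eigenvalue, and its mass is determined by the resolvent applied to the constant function. Every interior level set of the ground state of $\Omega$ is in this situation. We describe the level sets by two numbers, their volume and the mass of their boundary coefficient, and we bound $T(\sigma,\Omega)$ from below in terms of these numbers. The level sets which reach $\partial\Omega$ cause a loss in this bound. The main step is to show that they also slow down the growth of the mass, and that the resulting gain is larger than the loss.

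\section{\bf Preliminaries}\label{s-prelim}

\noindent Unless stated otherwise, we work under the following hypothesis.

\begin{assumption}\label{ass}
The set $\Omega\subset\R^N$, $N\geq2$, is bounded, open and connected, and has a Lipschitz boundary. The constant $\sigma$ is positive.
\end{assumption}

We write $\lambda=\lambda_1(\sigma,\Omega)$ and denote by $\psi$ a positive ground state, so that
\begin{equation}\label{weak}
\int_\Omega\nabla\psi\cdot\nabla u\,dx+\sigma\int_{\partial\Omega}\psi\,u\,d\nu=\lambda\int_\Omega\psi\,u\,dx\qquad\forall\ u\in H^1(\Omega).
\end{equation}
On a Lipschitz domain, $\psi$ is continuous and strictly positive on $\overline\Omega$, see \cite{aeg}. Let $\psi_-$ and $\psi_+$ be its minimum and maximum. Since $\psi$ is real analytic in $\Omega$ and not constant, $\nabla\psi\neq0$ almost everywhere.

Let $\omega_N$ be the volume of the unit ball. A ball of volume $s=\omega_Nr^N$ has perimeter
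$$
P(s)=N\omega_Nr^{N-1},\qquad\text{and}\qquad ds=P(s)\,dr,\quad P'(s)=\frac{N-1}{r}.
$$
Put $\psi_B(r)=r^{1-N/2}J_{N/2-1}(\sqrt\lambda\,r)$ and $y_B=-\psi_B'/\psi_B$. Up to the first zero of $\psi_B$, the function $y_B$ increases from $0$ to $\infty$ and solves the Riccati equation
\begin{equation}\label{riccati}
y'=G(r,y):=\lambda+y^2-\frac{N-1}{r}\,y .
\end{equation}
Let $R$ be the point of this interval at which $y_B(R)=\sigma$. From now on $B$ denotes the ball of radius $R$ centred at the origin. Thus $\lambda_1(\sigma,B)=\lambda$, and $\psi_B$ is the ground state of $B$. The maximiser in \eqref{def} for $B$ is $(R^2-|x|^2)/(2N)+R/(N\sigma)$, which gives
\begin{equation}\label{t-ball}
T(\sigma,B)=\frac{\omega_NR^{N+1}}{N}\Big(\frac1\sigma+\frac{R}{N+2}\Big).
\end{equation}

\begin{lemma}\label{lem-G}
Let $0<y\leq\sigma$ and $r\geq y_B^{-1}(y)$. Then
\begin{equation}\label{G-bounds}
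G(r,y)>\frac yr\qquad\text{and}\qquad\lambda\,G(r,y)>(N-1)\,\frac{y^2}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
The left hand sides increase with $r$ and the right hand sides decrease. So we may assume that $y=y_B(r)$ with $r\leq R$. Let $j_{\alpha,i}$ be the positive zeros of $J_\alpha$, and recall that $\sqrt\lambda\,R<j_{N/2-1,1}<j_{N/2,1}$. The product expansions of $J_{N/2-1}$ and $J_{N/2}$ give
$$
\frac{y_B}{r}=\sum_{i\geq1}\frac{2\lambda}{j_{N/2-1,i}^2-\lambda r^2},\qquad
\frac{\lambda}{y_B}-\frac{N-1}{r}=\frac{\psi_B''}{\psi_B'}=\frac1r-\sum_{i\geq1}\frac{2\lambda r}{j_{N/2,i}^2-\lambda r^2}.
$$
The first function has a positive derivative on $(0,R]$, and the second has a negative one. By \eqref{riccati}, these are the two inequalities in \eqref{G-bounds}.
\end{proof}

\section{\bf Robin problems on the level sets}\label{s-level}

\subsection{The mass of the boundary coefficient}
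For $0<t<\psi_+$ let
$$
\Omega_t=\{x\in\Omega:\psi(x)>t\},\qquad S_t=\{x\in\Omega:\psi(x)=t\},\qquad V(t)=|\Omega_t| .
$$
We introduce the quantities
$$
a(t)=\int_{S_t}\frac{|\nabla\psi|}{\psi}\,d\nu,\qquad b(t)=\sigma\,\nu\big(\partial\Omega\cap\{\psi>t\}\big),\qquad
m(t)=\int_{\Omega_t}\Big(\lambda+\frac{|\nabla\psi|^2}{\psi^2}\Big)dx .
$$
For a function $f$ of $t$ we write
$$
\dot f(t)=-t\,f'(t).
$$
Hence $\dot f\geq0$ means that $f$ grows as the set $\Omega_t$ expands.

\begin{lemma}\label{lem-mass}
The functions $V$ and $m$ are absolutely continuous and tend to zero as $t\to\psi_+$. For almost every $t$ we have
\begin{equation}\label{mass}
m=a+b,\qquad\dot m=\lambda\dot V+a,
\end{equation}
and, for all $\eta\geq0$,
\begin{equation}\label{basic}
(\lambda+\eta^2)\,\dot V-\dot m\ \geq\ 2\big(\eta\,P(V)-m\big)+2\Big(1-\frac\eta\sigma\Big)\,b .
\end{equation}
Moreover, $m(t)=\sigma\,\nu(\partial\Omega)$ for $t\leq\psi_-$.
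\end{lemma}

\begin{proof}
Since $\nabla\psi\neq0$ almost everywhere, the coarea formula gives the absolute continuity, the limits, the second identity in \eqref{mass}, and
$$
\dot V=\int_{S_t}\frac{\psi}{|\nabla\psi|}\,d\nu .
$$
Let $\chi\in C^1([0,\infty))$ with $\chi(0)=0$, and take $u=\chi(\psi)/\psi$ in \eqref{weak}. We obtain
$$
\int_\Omega\chi'(\psi)\frac{|\nabla\psi|^2}{\psi}\,dx+\sigma\int_{\partial\Omega}\chi(\psi)\,d\nu=\int_\Omega\chi(\psi)\Big(\lambda+\frac{|\nabla\psi|^2}{\psi^2}\Big)dx .
$$
This says that $\int\chi'\,(a+b)\,dt=\int\chi'\,m\,dt$, so $m=a+b$ almost everywhere. The choice $u=1/\psi$ gives the last statement of the lemma.

The boundary of $\Omega_t$ is contained in $S_t\cup(\partial\Omega\cap\{\psi\geq t\})$. By the isoperimetric inequality, $P(V)\leq\nu(S_t)+b/\sigma$ for almost every $t$. Since $2\eta\,\nu(S_t)\leq a+\eta^2\dot V$, it follows that
$$
2\eta\,P(V)\leq a+\eta^2\dot V+\frac{2\eta}{\sigma}\,b .
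$$
Subtracting $2m=2a+2b$ and using \eqref{mass}, we arrive at \eqref{basic}.
\end{proof}

\begin{remark}
On $\Omega_t$ the function $\psi$ solves a Robin problem whose coefficient is $|\nabla\psi|/\psi$ on $S_t$ and $\sigma$ on the rest of the boundary. By \eqref{mass}, $m(t)$ is the total mass of this coefficient. If $t>\max_{\partial\Omega}\psi$ is a regular value, then $\psi$ is constant on $\partial\Omega_t$. On each component of $\Omega_t$ the coefficient is then the maximiser found in \cite[Thm.~3.3]{ko}, and
$$
m(t)=\lambda\,|\Omega_t|+\lambda^2\,\big(\id,(-\Delta_D-\lambda)^{-1}\id\big)_{L^2(\Omega_t)},
$$
where $-\Delta_D$ is the Dirichlet-Laplacian on $\Omega_t$. The identity $m=a+b$ also underlies the method of Bossel and Daners \cite{bo,da,bd}.
\end{remark}

\subsection{Comparison with the ball}
For $s=\omega_Nr^N\leq|B|$ put $\mu_B(s)=P(s)\,y_B(r)$. This is the mass which belongs to the level set of $\psi_B$ of volume $s$. In the variable $s$, equation \eqref{riccati} for $\mu=Py$ reads
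\begin{equation}\label{ode}
\mu'=\lambda+\frac{\mu^2}{P^2}.
\end{equation}
Note that $\mu_B<\sigma P$ on $(0,|B|)$, with equality at $s=|B|$. The next lemma is a form of the argument of Bossel and Daners.

\begin{lemma}\label{lem-comp}
We have $|B|\leq|\Omega|$, and $m(t)\leq\mu_B(V(t))$ whenever $V(t)\leq|B|$.
\end{lemma}

\begin{proof}
On the interval where $V\leq|B|$ let $d=\mu_B(V)-m$. Apply \eqref{basic} with $\eta=\mu_B(V)/P(V)\leq\sigma$. In view of \eqref{ode} this gives $\dot d\geq2d$, so $t^2d(t)$ is non-increasing in $t$. Since $d\to0$ as $t\to\psi_+$, we get $d\geq0$. If $|\Omega|<|B|$, then for $t<\psi_-$ we would have $\sigma\,\nu(\partial\Omega)\leq\mu_B(|\Omega|)<\sigma P(|\Omega|)$. This contradicts the isoperimetric inequality.
\end{proof}

The ratio $m(t)/P(V(t))$ is continuous. It is smaller than $\sigma$ when $V(t)<|B|$, and at least $\sigma$ when $t\leq\psi_-$. Hence there is a largest level $t_1\in[\psi_-,\psi_+)$ such that
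\begin{equation}\label{t1}
m(t_1)=\sigma\,P(V(t_1)).
\end{equation}
For $t_1\leq t<\psi_+$ the point $(V(t),m(t))$ belongs to the region
$$
\D=\big\{(s,m):\ s>0,\quad 0<m\leq\sigma P(s),\quad m\leq\mu_B(s)\ \text{ if }\ s\leq|B|\big\}.
$$
To a point $(s,m)\in\D$ we attach the numbers
$$
y=\frac{m}{P(s)},\qquad\theta=\frac y\sigma\in(0,1].
$$
Evaluating them at $(V(t),m(t))$ and taking $\eta=y$ in \eqref{basic}, we find
\begin{equation}\label{defect}
\delta:=(\lambda+y^2)\,\dot V-\dot m\ \geq\ 2\,(1-\theta)\,b\ \geq\ 0\qquad\text{a.e. on }(t_1,\psi_+).
\end{equation}
Thus contact of $\Omega_t$ with $\partial\Omega$ makes the mass grow more slowly than in \eqref{ode}.

\begin{lemma}\label{lem-rigid}
If $V(t_1)=|\Omega|$, then $\Omega$ is a ball.
\end{lemma}

\begin{proof}
In this case $m(t_1)=m(\psi_-)=\sigma\,\nu(\partial\Omega)$ by the definition of $m$. So \eqref{t1} is the case of equality in the isoperimetric inequality.
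\end{proof}

\subsection{The radial continuation}\label{ss-radial}
Given $(s,m)\in\D$, let $\mu(z)$, $z\geq s$, be the solution of \eqref{ode} with $\mu(s)=m$. One may think of it as describing a spherical shell placed around a level set of volume $s$ and mass $m$. We write $s=\omega_Nr^N$, $z=\omega_N\rho^N$ and
$$
Y(\rho)=\frac{\mu(z)}{P(z)},\qquad\text{so that}\qquad Y'=G(\rho,Y),\quad Y(r)=y .
$$
The graph of $\mu$ cannot cross that of $\mu_B$. Hence it stays in $\D$ as long as $Y\leq\sigma$, and Lemma \ref{lem-G} applies along it. In particular,
\begin{equation}\label{Y-mon}
Y(\rho)/\rho\ \text{ is increasing.}
\end{equation}
Therefore $Y$ first reaches the value $\sigma$ at a radius $r_1$ satisfying
\begin{equation}\label{r1}
\max\{r,R\}\leq r_1\leq r/\theta .
\end{equation}
We set
$$
s_1=\omega_Nr_1^N,\qquad D=G(r_1,\sigma)>0,\qquad\varphi(z)=\exp\int_\rho^{r_1}Y .
$$
On $[s,s_1]$ the function $\varphi$ decreases, $\varphi'=-\varphi\mu/P^2$, and $\varphi(s_1)=1$.

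\begin{lemma}\label{lem-radial}
Let $(s,m)\in\D$ with $\theta<1$. Then $s_1$ is a $C^1$ function in a neighbourhood of $(s,m)$, and
\begin{equation}\label{variation}
\partial_m\mu(z)=\frac{\varphi(s)^2}{\varphi(z)^2},\qquad\partial_ms_1=-\frac{\varphi(s)^2}{D}.
\end{equation}
Moreover,
\begin{equation}\label{key}
\int_r^{r_1}Y(\rho)\,d\rho\ \leq\ \sigma^2\,(1-\theta)\,\frac{\varphi(s)}{D}.
\end{equation}
\end{lemma}

\begin{proof}
The linearisation of \eqref{ode} is $(\partial_m\mu)'=2\mu P^{-2}\,\partial_m\mu$, which gives the first formula in \eqref{variation}. The derivative of $\mu-\sigma P$ at its first zero $s_1$ equals $D>0$. The implicit function theorem then gives the regularity of $s_1$ and the second formula.

To prove \eqref{key}, let $k(\rho)=\lambda/Y-(N-1)/\rho$. By Lemma \ref{lem-G},
$$
k'=-\frac{\lambda\,G(\rho,Y)}{Y^2}+\frac{N-1}{\rho^2}<0 .
$$
Hence $\sigma+k(\rho)\geq\sigma+k(r_1)=D/\sigma$ on $[r,r_1]$. Regarding $\varphi$ as a function of $\rho$, we obtain from \eqref{riccati}
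$$
-\frac{d}{d\rho}\big[(\sigma-Y)\,\varphi\big]=\big[Y'+Y(\sigma-Y)\big]\varphi=Y(\sigma+k)\,\varphi\ \geq\ \frac D\sigma\,Y .
$$
Integration over $[r,r_1]$ yields \eqref{key}.
\end{proof}

\section{\bf Estimates on $T(\sigma,\Omega)$}\label{s-torsion}

Kohler-Jobin \cite{kj1,kj2} tests the torsion problem with functions of $\psi$, and then rearranges $\psi$ into a radial function with the same Dirichlet integral. That rearrangement does not control the boundary term of $\Q$. We keep test functions of the form $f(\psi)$, but we choose $f$ by means of the mass $m$ and use no rearrangement.

\subsection{A test function}
For $0<t<\psi_+$ define
$$
L(t)=\int_{\Omega_t}\exp\Big(-\int_t^{\psi(x)}\frac{b(\tau)}{m(\tau)}\,\frac{d\tau}{\tau}\Big)\,dx,\qquad p(t)=\frac{L(t)}{m(t)} .
$$
Since $0\leq b\leq m$, the function $L$ is locally absolutely continuous, and
\begin{equation}\label{L}
\dot L=\dot V-p\,b .
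\end{equation}
From $0<L\leq V$ and $m\geq\lambda V$ we see that $0<p\leq1/\lambda$. Let
$$
h(p)=2p-\lambda p^2 .
$$
On $[0,1/\lambda]$ this function is increasing and satisfies $h(p)\geq p$.

\begin{proposition}\label{prop-test}
We have
\begin{equation}\label{test}
T(\sigma,\Omega)\geq\int_\Omega h\big(p(\psi(x))\big)\,dx,\qquad
T(\sigma,B)=\int_0^{|B|}h\Big(\frac{z}{\mu_B(z)}\Big)\,dz .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mass} and \eqref{L},
$$
\dot p=(1-\lambda p)\,\frac{\dot V}{m}-p .
$$
In particular, $p(t)$ is a multiple of $t$ on $(0,\psi_-]$. Set
$$
f(t)=\int_0^tp(\tau)\,\frac{d\tau}{\tau},\qquad w=f-p .
$$
Then $f$ is Lipschitz, $w$ is bounded, $w=0$ on $(0,\psi_-]$, and
\begin{equation}\label{w}
m\,\dot w=-(1-\lambda p)\,\dot V .
\end{equation}
Let $v=f(\psi)\in H^1(\Omega)$. Taking $u=v^2/\psi$ in \eqref{weak}, we get the ground state representation
$$
\Q[v]=\lambda\int_\Omega v^2\,dx+\int_\Omega\psi^2\Big|\nabla\frac v\psi\Big|^2dx
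=\int_\Omega\Big(\lambda f^2+w^2\,\frac{|\nabla\psi|^2}{\psi^2}\Big)dx .
$$
Here and in the next formula, $f$, $p$ and $w$ are evaluated at $\psi(x)$. Inserting $f=p+w$, we find
$$
2\int_\Omega v\,dx-\Q[v]=\int_\Omega h(p)\,dx+\int_\Omega\Big[2w(1-\lambda p)-w^2\Big(\lambda+\frac{|\nabla\psi|^2}{\psi^2}\Big)\Big]dx .
$$
By the coarea formula and \eqref{w}, the last integral equals
$$
\int_0^{\psi_+}\big[2w(1-\lambda p)\dot V-w^2\dot m\big]\frac{dt}{t}=\int_0^{\psi_+}(m\,w^2)'\,dt=0 .
$$
In view of \eqref{def}, this proves the inequality in \eqref{test}.

For the ball, \eqref{ode} gives $h(z/\mu_B)=(z^2/\mu_B)'+z^2/P^2$. The integral of this expression over $(0,|B|)$ is
$$
\frac{|B|^2}{\sigma P(|B|)}+\int_0^{|B|}\frac{z^2}{P(z)^2}\,dz,
$$
which coincides with \eqref{t-ball}.
\end{proof}

\subsection{The main inequality}
If $L$ were equal to $V$, then Lemma \ref{lem-comp} and Proposition \ref{prop-test} would already imply \eqref{main-intro}. But $L<V$ once the level sets meet $\partial\Omega$ in a set of positive measure. To weigh this loss against the gain in \eqref{defect}, we compute what the radial continuation of a level set would contribute to \eqref{test}. This is the familiar verification argument of optimal control.

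For $(s,m)\in\D$ and $0<l\leq m/\lambda$ put, in the notation of Section \ref{ss-radial},
$$
W(s,m,l)=\int_s^{s_1}h(\hat p(z))\,dz,\qquad\hat p(z)=\frac{l+z-s}{\mu(z)} .
$$
Since $\mu(z)\geq m+\lambda(z-s)$, we have $0<\hat p\leq1/\lambda$. By Lemma \ref{lem-radial}, the same formula defines a $C^1$ function near every such point with $\theta<1$.

\begin{lemma}\label{lem-W}
Let $(s,m)\in\D$ with $\theta<1$, let $0<l\leq m/\lambda$, and write $p=l/m$. Then
\begin{equation}\label{transport}
\partial_sW+(\lambda+y^2)\,\partial_mW+\partial_lW=-h(p).
\end{equation}
Moreover, $\partial_mW<0$ and
\begin{equation}\label{W-ineq}
-2\,(1-\theta)\,\partial_mW\ \geq\ p\;\partial_lW .
\end{equation}
\end{lemma}

\begin{proof}
For $s\leq z\leq s_1$ we have $W(z,\mu(z),l+z-s)=\int_z^{s_1}h(\hat p)$. Differentiating at $z=s$, we get \eqref{transport}. Next,
$$
\partial_lW=2A,\qquad\text{where}\qquad A=\int_s^{s_1}\frac{1-\lambda\hat p}{\mu}\,dz\geq0,
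$$
and, by \eqref{variation},
\begin{equation}\label{Wm}
-\partial_mW=2\int_s^{s_1}\frac{1-\lambda\hat p}{\mu}\ \hat p\ \frac{\varphi(s)^2}{\varphi(z)^2}\,dz+h(\hat p(s_1))\,\frac{\varphi(s)^2}{D}.
\end{equation}
Equation \eqref{ode} shows that
$$
\Big(\frac{\hat p}{\varphi}\Big)'=\frac{1-\lambda\hat p}{\mu\,\varphi}\geq0 .
$$
Hence $\hat p(z)\,\varphi(s)/\varphi(z)\geq p$ on $[s,s_1]$. Since also $\varphi(s)\geq\varphi(z)$ and $h(\hat p(s_1))\geq\hat p(s_1)$, formula \eqref{Wm} implies
\begin{equation}\label{Wm2}
-\partial_mW\geq p\,\Big(2A+\frac{\varphi(s)}{D}\Big)>0 .
\end{equation}
On the other hand, $dz/\mu=d\rho/Y$ and $Y\geq y$. So \eqref{key} gives
$$
A\leq\int_r^{r_1}\frac{d\rho}{Y}\leq\frac1{y^2}\int_r^{r_1}Y\,d\rho\leq\frac{1-\theta}{\theta^2}\,\frac{\varphi(s)}{D}.
$$
Combining this with \eqref{Wm2}, we conclude that
$$
-2(1-\theta)\,\partial_mW\geq2pA\,\big(2(1-\theta)+\theta^2\big)=2pA\,\big(1+(1-\theta)^2\big)\geq p\;\partial_lW .\qedhere
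$$
\end{proof}

\noindent We can now prove the main result of the paper.

\begin{theorem}\label{thm-kj}
Let $N\geq2$ and $\sigma>0$. Let $\Omega\subset\R^N$ be a non-empty bounded open set with Lipschitz boundary, not necessarily connected. Let $B$ be the ball, of radius $R$, for which $\lambda_1(\sigma,B)=\lambda_1(\sigma,\Omega)$. Then
\begin{equation}\label{kj}
T(\sigma,\Omega)\ \geq\ T(\sigma,B)=\frac{\omega_NR^{N+1}}{N}\Big(\frac1\sigma+\frac R{N+2}\Big).
\end{equation}
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}
For balls, $T$ increases and $\lambda_1$ decreases with the radius. Hence Theorem \ref{thm-kj} is equivalent to the statement that the ball is the only minimiser of $\lambda_1(\sigma,\cdot)$ among sets with a given $T(\sigma,\cdot)$. By the Saint-Venant inequality of \cite{bg}, the ball with the same torsional rigidity as $\Omega$ has volume at most $|\Omega|$. So the theorem sharpens the Faber-Krahn inequality of \cite{bo,da}. In the limit $\sigma\to\infty$, inequality \eqref{kj} becomes that of Kohler-Jobin.
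\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-kj}]
If $\Omega$ is not connected, then one of its components has the same lowest eigenvalue and a strictly smaller torsional rigidity. We may thus work under Assumption \ref{ass}. For $t_1<t<\psi_+$ let
$$
J(t)=\int_{\Omega_t}h(p(\psi))\,dx+W\big(V(t),m(t),L(t)\big).
$$
This function is locally absolutely continuous. By \eqref{defect}, \eqref{L} and \eqref{transport},
\begin{align*}
\dot J&=h(p)\,\dot V+\partial_sW\,\dot V+\partial_mW\,\big((\lambda+y^2)\dot V-\delta\big)+\partial_lW\,(\dot V-p\,b)\\
&=-\delta\,\partial_mW-p\,b\,\partial_lW .
\end{align*}
Since $\partial_mW<0$, inequalities \eqref{defect} and \eqref{W-ineq} yield
$$
\dot J\geq b\,\big(-2(1-\theta)\,\partial_mW-p\,\partial_lW\big)\geq0 .
$$
Hence $J$ is non-increasing in $t$, and it remains to examine the two endpoints.

Let $t$ be so close to $\psi_+$ that $s=V(t)<|B|$. Then $s_1\geq|B|$ by \eqref{r1}, and $\mu\leq\mu_B$ on $[s,|B|]$. As $h$ is non-negative and increasing on $[0,1/\lambda]$, it follows that
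$$
J(t)\geq\int_s^{|B|}h\Big(\frac{z-s}{\mu_B(z)}\Big)\,dz .
$$
By Proposition \ref{prop-test}, the right hand side tends to $T(\sigma,B)$ as $t\to\psi_+$.

If instead $t\to t_1$, then $\theta\to1$. By \eqref{r1} we get $s_1-s\to0$, and therefore $W\to0$. We conclude that
$$
\int_{\Omega_{t_1}}h(p(\psi))\,dx\geq T(\sigma,B).
$$
Together with Proposition \ref{prop-test} this gives
$$
T(\sigma,\Omega)\geq T(\sigma,B)+\int_{\Omega\setminus\Omega_{t_1}}h(p(\psi))\,dx,
$$
which proves \eqref{kj}. The last integrand is positive. So equality in \eqref{kj} forces $V(t_1)=|\Omega|$, and $\Omega$ is a ball by Lemma \ref{lem-rigid}. The converse is obvious.
\end{proof}

\subsection{Products of $\lambda_1$ and $T$}
For Dirichlet conditions, the infimum of $\lambda_1T^q$ at fixed volume is positive if and only if $q\leq2/(N+2)$. It was observed in \cite{bcs} that the threshold exponent is smaller for Robin conditions. Theorem \ref{thm-kj} determines the infimum for every $q>0$.

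\begin{corollary}\label{cor-product}
Let $\Omega$ be as in Theorem \ref{thm-kj} and let $\Omega^\star$ be a ball of the same volume. If $0<q\leq1/(N+1)$, then
\begin{equation}\label{product}
\lambda_1(\sigma,\Omega)\,T(\sigma,\Omega)^q\ \geq\ \lambda_1(\sigma,\Omega^\star)\,T(\sigma,\Omega^\star)^q,
\end{equation}
with equality only for balls. If $q>1/(N+1)$, then the infimum of the left hand side over such sets of a given volume is zero.
\end{corollary}

\begin{proof}
Lemma \ref{lem-comp}, applied to a component of $\Omega$, gives $|B|\leq|\Omega|$. By Theorem \ref{thm-kj}, it therefore suffices for \eqref{product} to show that $\lambda_1T^q$ decreases along balls of increasing radius $R$.

Put $\kappa=R\,y_B'(R)/\sigma$. The quantity $y_B(r)/\sqrt\lambda$ depends only on $\sqrt\lambda\,r$. Differentiating the relation $y_B(R)=\sigma$, we thus find
$$
\frac{d\log\lambda}{d\log R}=-\frac{2\kappa}{1+\kappa}.
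$$
By Lemma \ref{lem-G} we have $y_B(r)\leq\sigma r/R$ on $(0,R]$. Integrating the identity $(r^{N-1}y_B)'=r^{N-1}(\lambda+y_B^2)$, we get $\sigma/R\leq\lambda/N+\sigma^2/(N+2)$. Inserted into \eqref{riccati}, this gives $\kappa\geq1+2\sigma R/(N+2)$. With $e=\sigma R/(N+2+\sigma R)$, and using \eqref{t-ball}, we obtain
$$
\frac{d\log\lambda}{d\log R}\leq-1-e,\qquad\frac{d\log T}{d\log R}=N+1+e .
$$
Hence $\lambda_1T^q$ is strictly decreasing in $R$ when $q\leq1/(N+1)$.

For $q>1/(N+1)$, take a ball of small radius $\eps$ and distribute the remaining volume among finitely many separated balls of radius at most $\eps^{N+1}$. Then $\lambda_1\leq N\sigma/\eps$, while $T=\mathcal O(\eps^{N+1})$ by \eqref{t-ball}. So $\lambda_1T^q\to0$ as $\eps\to0$.
\end{proof}

\section{\bf Estimates on the ground state}\label{s-chiti}

For Dirichlet conditions, Payne and Rayner \cite{pr} and Chiti \cite{ch} proved that the ground state satisfies reverse H\"older inequalities which are sharp for the ball with the same eigenvalue. Their proofs rest on a differential inequality for the distribution function. For Robin conditions that inequality contains an additional boundary term, see \cite{ant}. In low dimensions, Lemma \ref{lem-radial} allows us to handle this term.

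We denote by $\psi^*$ and $\psi_B^*$ the decreasing rearrangements of $\psi$ and of $\psi_B|_B$, extended by zero to $(0,\infty)$. For $(s,m)\in\D$ let
$$
K(s,m)=\int_s^{s_1}\frac{\varphi(z)}{\varphi(s)}\,dz=\int_s^{s_1}\exp\Big(-\int_s^z\frac{\mu}{P^2}\Big)\,dz .
$$

\begin{lemma}\label{lem-K}
We have $\partial_mK<0$ at the points of $\D$ where $\theta<1$. If $2\leq N\leq4$, then
$$
I(t)=\int_{\Omega_t}\psi\,dx+t\,K(V(t),m(t))
$$
satisfies $\dot I\geq0$ almost everywhere on $(t_1,\psi_+)$.
\end{lemma}

\begin{proof}
Differentiating $K$ along a solution of \eqref{ode}, we get
$$
\partial_sK+(\lambda+y^2)\,\partial_mK=\frac{y^2}{m}\,K-1 .
$$
The integrand in the definition of $K$ decreases with $m$. So \eqref{variation} gives
\begin{equation}\label{Km}
-\partial_mK\geq\frac{\varphi(s)}{D}>0 .
\end{equation}
By \eqref{Y-mon},
$$
\frac{P(z)}{P(s)}=\Big(\frac\rho r\Big)^{N-1}\leq\Big(\frac Yy\Big)^{N-1}\leq\frac{\sigma^{N-2}}{y^{N-1}}\,Y .
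$$
Since $K\leq s_1-s=\int_r^{r_1}P(z)\,d\rho$ and $m=yP(s)$, inequality \eqref{key} implies
\begin{equation}\label{K-up}
\frac Km\leq\frac{1-\theta}{\theta^N}\,\frac{\varphi(s)}{D}.
\end{equation}
From \eqref{mass} and \eqref{defect} we have $y^2\dot V=m+\delta-b$ and $b\leq\delta/(2(1-\theta))$. Hence
$$
\frac{\dot I}{t}=\frac Km\,(\delta-b)-\delta\,\partial_mK\geq\delta\,\Big(-\partial_mK-\frac Km\,\frac{2\theta-1}{2(1-\theta)}\Big).
$$
This is non-negative if $\theta\leq1/2$. For $\theta>1/2$, by \eqref{Km} and \eqref{K-up}, it is non-negative provided that $2\theta^N\geq2\theta-1$. The latter holds for $N\leq4$, because
$$
2\theta^N-2\theta+1\geq2\theta^4-2\theta+1=2\big(\theta^2-\tfrac12\big)^2+2\big(\theta-\tfrac12\big)^2 .\qedhere
$$
\end{proof}

\begin{theorem}\label{thm-chiti}
Suppose that Assumption \ref{ass} holds and that $N\leq4$. Normalise the ground states by $\|\psi\|_{L^1(\Omega)}=\|\psi_B\|_{L^1(B)}=1$. Then
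\begin{equation}\label{major}
\int_0^s\psi^*\leq\int_0^s\psi_B^*\qquad\forall\ s>0 .
\end{equation}
Moreover,
\begin{equation}\label{holder}
\|\psi\|_{L^q(\Omega)}\leq\|\psi_B\|_{L^q(B)}\qquad\forall\ q\in(1,\infty],
\end{equation}
and equality for some $q$ holds only if $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Write $U(s)$ and $U_B(s)$ for the two sides of \eqref{major}, and put $c=\int_{\Omega_{t_1}}\psi\,dx\leq1$. By \eqref{r1}, $K\to0$ as $t\to t_1$. So Lemma \ref{lem-K} gives $I\leq c$ on $(t_1,\psi_+)$.

Consider the levels with $V(t)<|B|$. By Lemmas \ref{lem-comp} and \ref{lem-K},
$$
K(V,m)\geq K(V,\mu_B(V))=\frac{1-U_B(V)}{\psi_B^*(V)} .
$$
The function $\gamma=1-U(V)/I=tK/I$ is positive, and it tends to $1$ as $t\to\psi_+$. Since $\dot I\geq0$, it satisfies
$$
\dot\gamma\geq-\frac{t\,\dot V}{I}=-\gamma\,\frac{\dot V}{K}\geq-\gamma\,\frac{\psi_B^*(V)\,\dot V}{1-U_B(V)} .
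$$
Thus $\gamma/(1-U_B(V))$ is non-increasing in $t$, with limit $1$ at $\psi_+$. It follows that $U(V)\leq I\,U_B(V)$, and therefore
\begin{equation}\label{major2}
U(s)\leq c\,U_B(s),\qquad0<s<|B| .
\end{equation}
For $s\geq|B|$ we have $U\leq1=U_B$. This proves \eqref{major}.

Letting $s\to0$ in \eqref{major2}, we get $\|\psi\|_{L^\infty(\Omega)}\leq c\,\|\psi_B\|_{L^\infty(B)}$. For $q<\infty$, convexity and integration by parts give
$$
\int_0^\infty\big((\psi_B^*)^q-(\psi^*)^q\big)\,ds\geq q\int_0^\infty(\psi^*)^{q-1}(\psi_B^*-\psi^*)\,ds
=q\int_0^\infty(U_B-U)\,d\big(-(\psi^*)^{q-1}\big)\geq0 .
$$
Hence \eqref{holder} holds. If $\Omega$ is not a ball, then $c<1$ by Lemma \ref{lem-rigid}. Since $\psi^*$ is strictly decreasing on $(0,|\Omega|)$, inequality \eqref{major2} then shows that \eqref{holder} is strict.
\end{proof}

\begin{remark}
For $N=q=2$, inequality \eqref{holder} takes the explicit form
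$$
\Big(\int_\Omega\psi\,dx\Big)^2\geq\frac{4\pi}{\lambda}\,\frac{\sigma^2}{\sigma^2+\lambda}\int_\Omega\psi^2\,dx .
$$
This special case can also be derived from the level set inequality of \cite{ant}, and we do not claim it as new. The restriction $N\leq4$ enters only through the inequality $2\theta^N\geq2\theta-1$ in Lemma \ref{lem-K}. We have not been able to decide whether Theorem \ref{thm-chiti} holds in all dimensions. Theorem \ref{thm-kj} and Corollary \ref{cor-product} are not affected by this restriction.
\end{remark}

\begin{thebibliography}{9999}

\bibitem[ANT]{ant} A. Alvino, C. Nitsch, C. Trombetti: A Talenti comparison result for solutions to elliptic problems with Robin boundary conditions, {\em Comm. Pure Appl. Math.} {\bf 76} (2023) 585--603.

\bibitem[AEG]{aeg} W. Arendt, A.F.M. ter Elst, J. Gl\"uck: Strict positivity for the principal eigenfunction of elliptic operators with various boundary conditions, {\em Adv. Nonlinear Stud.} {\bf 20} (2020) 633--650.

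\bibitem[Bo]{bo} M.H. Bossel: Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh-Faber-Krahn et de l'in\'egalit\'e de Cheeger, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 302} (1986) 47--50.

\bibitem[Br]{br} L. Brasco: On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique, {\em ESAIM Control Optim. Calc. Var.} {\bf 20} (2014) 315--338.

\bibitem[BD]{bd} D. Bucur, D. Daners: An alternative approach to the Faber-Krahn inequality for Robin problems, {\em Calc. Var. Partial Differential Equations} {\bf 37} (2010) 75--86.

\bibitem[BG]{bg} D. Bucur, A. Giacomini: The Saint-Venant inequality for the Laplace operator with Robin boundary conditions, {\em Milan J. Math.} {\bf 83} (2015) 327--343.

\bibitem[BCS]{bcs} G. Buttazzo, S. Cito, F. Solombrino: Relations between principal eigenvalue and torsional rigidity with Robin boundary conditions, preprint.

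\bibitem[Ch]{ch} G. Chiti: A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators, {\em Z. Angew. Math. Phys.} {\bf 33} (1982) 143--148.

\bibitem[Da]{da} D. Daners: A Faber-Krahn inequality for Robin problems in any space dimension, {\em Math. Ann.} {\bf 335} (2006) 767--785.

\bibitem[KJ1]{kj1} M.-T. Kohler-Jobin: Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique I, {\em Z. Angew. Math. Phys.} {\bf 29} (1978) 757--766.

\bibitem[KJ2]{kj2} M.-T. Kohler-Jobin: Symmetrization with equal Dirichlet integrals, {\em SIAM J. Math. Anal.} {\bf 13} (1982) 153--161.

\bibitem[Ko]{ko} H. Kova\v{r}\'{\i}k: On the lowest eigenvalue of Laplace operators with mixed boundary conditions, {\em J. Geom. Anal.} {\bf 24} (2014) 1509--1525.

\bibitem[PR]{pr} L.E. Payne, M.E. Rayner: An isoperimetric inequality for the first eigenfunction in the fixed membrane problem, {\em Z. Angew. Math. Phys.} {\bf 23} (1972) 13--15.

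\bibitem[PS]{ps} G. P\'olya, G. Szeg\H{o}: {\em Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\end{thebibliography}
\end{document}
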